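\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Ainf}{\mathbb A^{\infty}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\gp}{\mathfrak p}
\newcommand{\gq}{\mathfrak q}
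\newcommand{\gP}{\mathfrak P}
\newcommand{\gm}{\mathfrak m}
\newcommand{\gd}{\mathfrak d}
\newcommand{\gk}{\mathfrak k}
\newcommand{\op}{\mathrm{op}}
\newcommand{\sym}{\mathrm{sym}}
\DeclareMathOperator{\Spec}{Spec}
\title{\textbf{The Dimension of the Arithmetical Plane}\\ One or infinity, for every commutativity law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Weil's proof of the Riemann hypothesis for a curve takes place on the product of the curve with itself. That product is a surface, and its diagonal is a divisor. Commutative rings provide nothing comparable for $\Spec\ZZ$, because $\ZZ\otimes\ZZ=\ZZ$. Haran's $\FF$-rings \cite{H07,H15} replace a ring by its category of matrices. Addition becomes one arrow among others, the row $(1,1)$, and two copies of $\ZZ$ in one $\FF$-ring may carry different additions.

Whether they can do so depends on the commutativity law that is imposed. Under total commutativity the plane collapses to its diagonal, as Durov showed \cite{Du}. Haran proved in \cite[Theorem 2.9.1]{H15} that $\FF(\NN)\otimes_{\FF}\FF(\NN)$ collapses already under left and right commutativity together, but not under the law he calls commutativity. His proof separates the two rows $(1,1)$. It does not produce a prime off the diagonal, and it leaves three problems, which we solve here for every number field.

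\medskip
\textbf{The problem of the points:} Does the commutative plane have a point over every pair of primes? It does. In fact each fibre contains a homeomorphic copy of the spectrum of every countable ring.

\medskip
\textbf{The problem of the dimension:} Is the commutative plane a surface? It is not. Its Krull dimension is infinite. The diagonal has infinite codimension, and near none of its points is it cut out by finitely many functions. The same holds for $\FF$-rings with involution and for generalized rings.

\medskip
\textbf{The problem of the law:} One may hope that some intermediate law gives a surface. Our main result, Theorem \ref{main}, excludes this:
\begin{quote}\itshape
Impose on $\FF$-rings any set of identities that makes scalars central and holds for commutative rings. The resulting plane has dimension $1$ or $\infty$. The dimension is infinite exactly when the identities hold in the $\FF$-ring of all homogeneous maps $\QQ^X\to\QQ^Y$, or in its opposite.
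\end{quote}
Commutativity together with just one of left and right commutativity is on the infinite side. For this law we compute the scalars and the spectrum of $\ZZ\otimes\ZZ$ completely. The scalars form a polynomial ring in countably many variables for each of the two additions, and every prime has height $0$, $1$ or $\infty$.

\medskip
The plane reappears in Haran's later papers. In \cite[(4.2) and \S10]{H17} he represents its elements by trees, and observes that each copy of $\ZZ$ makes the scalars an ordinary ring; we use this observation throughout. An intermediate law is proposed in \cite[\S1]{H20}, and the non-collapse of $\ZZ\otimes\ZZ$ is stated for commutative bi-operads in \cite[Remark 4.12]{H22}. We know of no earlier determination of the dimension or of the image in $\Spec\ZZ\times\Spec\ZZ$. Our models are algebraic theories in the sense of Lawvere \cite{La}, the setting of \cite{Du}. Different additions on one multiplicative monoid have been studied by Andr\'e \cite{An}, Connes and Consani \cite{CC}, and Marques and Boonzaaier \cite{MB}.

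Two things are not settled here: laws that mention the involution, such as the self-adjointness assumed in \cite{H09}, and the fibres of the compactified plane over the real primes. See Remark \ref{open}.

\medskip
The paper is arranged as follows.

\smallskip\noindent
\S1 We define laws and the $\FF$-rings of homogeneous maps, and state the main theorem.

\smallskip\noindent
\S2 We treat the laws that give dimension one. The tool is an interpolation theorem, proved in the appendix.

\smallskip\noindent
\S3 We construct a universal monoid with two additions, and study its primes.

\smallskip\noindent
\S4 We treat the laws that give infinite dimension, and pass to involutions and generalized rings.

\section{Laws and spectra}

\subsection{$\FF$-rings and laws}

We follow \cite[Chapter 1]{H15}. Let $\FF$ be the category of finite sets and partial bijections, with disjoint union $\oplus$. An \emph{$\FF$-ring} is a symmetric monoidal category $A$ with a strict symmetric monoidal functor $\FF\to A$ that is the identity on objects, such that the empty set $[0]$ is initial and final. We allow the zero $\FF$-ring.

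The set of arrows $X\to Y$ is $A_{Y,X}$. The elements of $A_{1,1}$, $A_{1,X}$ and $A_{Y,1}$ are \emph{scalars}, \emph{rows} and \emph{columns}. For $x\in X$ we have the inclusion $j_x\in\FF_{X,1}$ and its transpose $j_x^t$. The \emph{coefficients} of $a\in A_{Y,X}$ are the scalars $j_y^t\circ a\circ j_x$; for a row or a column $a$ we write them $a_1,a_2,\dots$. They need not determine $a$. The opposite $\FF$-ring has $A^{\op}_{Y,X}=A_{X,Y}$.

The matrices over a commutative ring $R$ form an $\FF$-ring $\FF(R)$, which transposition identifies with its opposite. It is generated by its scalars together with
\[
\sigma=(1,1)\in\FF(R)_{1,2},\qquad \delta=(1,1)^t\in\FF(R)_{2,1};
\]
see \cite[\S2.10]{H15}. A subgroup $\mu\subseteq R^*$ generates the sub-$\FF$-ring $\FF\{\mu\}$.

Omitting canonical bijections, consider the equation
\begin{equation}\label{interchange}
(\oplus_J a)\circ(\oplus_X b)=(\oplus_Y b)\circ(\oplus_I a),
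\qquad a\in A_{Y,X},\ b\in A_{J,I}.
\end{equation}
One calls $A$ \emph{totally commutative} if it always holds. One calls $A$ \emph{central}, \emph{left commutative}, \emph{right commutative}, or \emph{$\times$-commutative} if it holds for $I=J=[1]$, for $Y=J=[1]$, for $X=I=[1]$, or for $Y=I=[1]$, respectively. Finally, $A$ is \emph{commutative} if
\begin{equation}\label{comm}
a\circ\bigl(\oplus_X(b\circ d)\bigr)=\bigl(\oplus_Y(b\circ d)\bigr)\circ a
=(\oplus_Y b)\circ(\oplus_J a)\circ(\oplus_X d)
\end{equation}
for all $a\in A_{Y,X}$, $b\in A_{1,J}$, $d\in A_{J,1}$. This includes centrality.

\begin{definition}
An \emph{identity} is an equation between two expressions formed by $\circ$ and $\oplus$ from arrows of $\FF$ and from variables, each variable ranging over a prescribed $A_{Y,X}$. A \emph{law} is a set $\Sigma$ of identities that implies centrality and holds in $\FF(R)$ for every commutative ring $R$.
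\end{definition}

Identities pass to sub-$\FF$-rings, quotients and products. We write $A^\Sigma$ for the largest quotient of $A$ satisfying $\Sigma$. It is the quotient by the equivalence ideal generated by all instances of $\Sigma$ \cite[\S A.2]{H15}.

\subsection{Homogeneous maps: $H(N)$}

\begin{definition}
For a commutative monoid $N$ with zero, put
\[
H(N)_{Y,X}=\{f:N^X\to N^Y \mid f(sx)=sf(x)\text{ for all }s\in N,\ x\in N^X\}.
\]
Composition is that of maps, and $\oplus$ is the cartesian product. A partial bijection acts by moving coordinates and filling the vacant places with zeros.
\end{definition}

Taking $s=0$ gives $f(0)=0$. So $[0]$ is initial and final, and $H(N)$ is an $\FF$-ring. Its scalars are identified with $N$ by $f\mapsto f(1)$. Every addition that makes $N$ a ring gives an embedding $\FF(N,+)\subseteq H(N)$.

\begin{proposition}\label{Hcomm}
$H(N)$ is commutative, $\times$-commutative and right commutative.
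\end{proposition}

\begin{proof}
A column $d\in H(N)_{J,1}$ is the map $s\mapsto(sd_j)_j$. If the arrow $b$ of \eqref{interchange} is this column, both sides send $x$ to $(d_j\,a(x)_y)_{y,j}$. Thus \eqref{interchange} holds whenever $I=[1]$. All three arrows in \eqref{comm} send $x$ to $b((d_j)_j)\,a(x)$.
\end{proof}

\begin{theorem}[Interpolation]\label{interp}
Let $M$ be a commutative ring, and $\gp$ a prime ideal with $M/\gp$ infinite. Let $\cC\subseteq H(M)$ be a sub-$\FF$-ring containing $\FF(M)$. Suppose that some $g\in\cC_{1,2}$ satisfies
\[
g(x,0)=g(0,x)=0\quad(x\in M),\qquad g(1,1)\notin\gp .
\]
Then every identity that holds in $\cC$ holds in $H(N)$ for every $N$.
\end{theorem}

\begin{proof}
See Appendix \ref{app}.
\end{proof}

For $M=\QQ$, let $g(x,y)$ be $x$ if $x=y$ and $0$ otherwise. We see that an identity of $H(\QQ)$ holds in every $H(N)$.

\begin{definition}
A law is \emph{flexible} if it holds in $H(\QQ)$ or in $H(\QQ)^{\op}$. Otherwise it is \emph{rigid}.
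\end{definition}

\begin{example}\label{ex}
By Proposition \ref{Hcomm}, commutativity is flexible. It stays flexible if we add $\times$-commutativity and one of left and right commutativity. The map $g$ above is not additive, so $H(\QQ)$ is not left commutative, and $H(\QQ)^{\op}$ is not right commutative. Hence a law containing both conditions is rigid.

The law of \cite[\S1]{H20}, written for central $\FF$-rings, asks that any two operations on scalars of the form $(s_j)\mapsto b\circ(\oplus s_j)\circ d$ interchange. In $H(\QQ)$ and in its opposite these operations include $g$ and addition. So this law is rigid as well.
\end{example}

\subsection{The arithmetical plane: $\cP^\Sigma$}

Let $A$ be central. As in \cite[\S3.1]{H15}, an \emph{ideal} is a set $\mathfrak a$ of scalars such that $b\circ(\oplus_J s_j)\circ d\in\mathfrak a$ for all finite $J$, all $s_j\in\mathfrak a$, $b\in A_{1,J}$ and $d\in A_{J,1}$. It is \emph{prime} if its complement is a submonoid. The primes form the space $\Spec A$, with basic open sets $\{\gP\mid f\notin\gP\}$. Homomorphisms induce continuous maps by pull-back, and $\Spec\FF(R)=\Spec R$. Dimension and height are measured by chains of primes.

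Fix a number field $K$, with ring of integers $\cO$ and group of roots of unity $\mu$. Push-outs of $\FF$-rings exist \cite[Theorem A.1]{H15}, and are generated by the images of their two factors.

\begin{definition}
The \emph{arithmetical plane} for the law $\Sigma$ is the spectrum of
\[
\cP^\Sigma=\bigl(\FF(\cO)\otimes_{\FF\{\mu\}}\FF(\cO)\bigr)^\Sigma .
\]
\end{definition}

The two homomorphisms $\phi_0,\phi_1:\FF(\cO)\to\cP^\Sigma$ give a map to the product of sets,
\[
\pi:\Spec\cP^\Sigma\longrightarrow\Spec\cO\times\Spec\cO .
\]
The scalars killed by the codiagonal $\cP^\Sigma\to\FF(\cO)$ form a prime $\gd$, whose closure is the \emph{diagonal}. Put $\Lambda=\cO\otimes_{\ZZ[\mu]}\cO$, an ordinary tensor product, and let $\varepsilon:\cP^\Sigma\to\FF(\Lambda)$ be the natural homomorphism. The \emph{classical locus} $Z$ consists of the primes containing every scalar killed by $\varepsilon$. For $K=\QQ$ it is the diagonal.

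Let $\Ainf$ be the set of subsets $I\subseteq\NN$, with the topology generated by the sets $\{I\mid k\notin I\}$. This is the spectrum of the free commutative monoid on countably many generators, the infinite-dimensional affine space over $\FF$.

\begin{theorem}\label{main}
Let $\Sigma$ be any law and $K$ any number field.
\begin{enumerate}
\item[(I)] If $\Sigma$ is rigid, then $\dim\Spec\cP^\Sigma=1$. Every point outside $Z\cong\Spec\Lambda$ is both a minimal and a maximal prime. The two projections of any point have the same residue characteristic.
\item[(II)] If $\Sigma$ is flexible, in particular if $\Sigma$ is commutativity, then $\dim\Spec\cP^\Sigma=\infty$. More precisely:
\begin{enumerate}
\item[(a)] $\pi$ is surjective, and $\Ainf$ is a retract of each of its fibres;
\item[(b)] for every finite $E\subseteq\gd$ there is an infinite chain of primes
\[
E\subseteq\gP_1\subsetneq\gP_2\subsetneq\cdots\subseteq\gd .
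\]
\end{enumerate}
\end{enumerate}
\end{theorem}

Part (I) is proved in \S\ref{proofI}, and part (II) in \S\ref{proofII}.

\begin{remark}
The fibres in (a) are as large as they can be. Indeed, $\cP^\Sigma$ has countably many scalars, and listing them embeds $\Spec\cP^\Sigma$ in $\Ainf$. The same is true of any countable ring. So each fibre contains a copy of the whole plane, and of the spectrum of every countable ring.

Every open set that meets the diagonal contains the primes $\gP_n$ of (b). Hence the diagonal is nowhere locally the zero set of finitely many functions.
\end{remark}

\section{Rigid laws}

\subsection{Addition of scalars}\label{addition}

Let $A$ be central, let $R$ be a commutative ring, and let $\phi:\FF(R)\to A$ be a homomorphism. Put $M=A_{1,1}$. We keep the letters $\sigma,\delta$ for their images in $A$, and let $\delta_X\in A_{X,1}$ be the image of the column of ones. Define
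\[
s+t=\sigma\circ(s\oplus t)\circ\delta\quad(s,t\in M),\qquad
[v]=(\oplus_X v_x)\circ\delta_X\quad(v\in M^X).
\]
The column $[v]$ has coefficients $v_x$. The relation $\delta_{X\oplus X'}=(\delta_X\oplus\delta_{X'})\circ\delta$ and centrality give
\begin{equation}\label{columns}
[v,v']=([v]\oplus[v'])\circ\delta,\qquad [sv]=[v]\circ s .
\end{equation}

\begin{lemma}\label{scalars}
\begin{enumerate}
\item[(i)] $(M,+)$ is a commutative ring, $\phi:R\to M$ is a ring homomorphism, and every prime of $A$ is a prime of this ring.
\item[(ii)] There are a sub-$\FF$-ring $A'\subseteq A$ containing all rows, and a homomorphism $A'\to H(M)$, $a\mapsto\hat a$, such that $a\circ[v]=[\hat a(v)]$. Its image contains $\FF(M,+)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) This is Haran's observation \cite[(4.2)]{H17}, and it needs only centrality. The associative, commutative and unit laws for $+$ follow from the corresponding matrix relations for $\sigma$ and $\delta$. Centrality makes multiplication commutative, and the relation $r\circ\sigma=\sigma\circ(r\oplus r)$ makes it distributive. The map $\phi$ is additive, so multiplication by $\phi(-1)$ provides negatives. An ideal of $A$ is by definition closed under $+$ and under multiplication by scalars.

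(ii) Let $A'$ consist of the arrows $a$ such that each $a\circ[v]$ is of the form $[w]$. Then $w$ is unique; call it $\hat a(v)$. The set $A'$ is closed under $\circ$. By \eqref{columns} it is closed under $\oplus$, each $\hat a$ is homogeneous, and $a\mapsto\hat a$ respects both operations. The bijections and the two arrows between $[0]$ and $[1]$ lie in $A'$ and act as they do in $H(M)$; these generate $\FF$. Every row lies in $A'$, since a scalar $s$ equals $[s]$. So does $\delta$, since $\delta\circ s=[s,s]$. The image thus contains the scalars, the addition $\hat\sigma$ and the diagonal $\hat\delta$, which generate $\FF(M,+)$.
\end{proof}

\begin{proposition}\label{linear}
Suppose that $A$ satisfies a rigid law $\Sigma$. Let $\gp$ be a prime of the ring $(M,+)$ with $M/\gp$ infinite. Then for all $b\in A_{1,2}$ and $d\in A_{2,1}$,
\[
b\circ\delta\equiv b_1+b_2,\qquad \sigma\circ d\equiv d_1+d_2\pmod\gp .
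\]
\end{proposition}

\begin{proof}
The image $\cC$ of $A'$ in $H(M)$ satisfies $\Sigma$, and contains
\[
g(x,y)=\hat b(x,y)-b_1x-b_2y .
\]
We have $g(x,0)=g(0,x)=0$. If $g(1,1)\notin\gp$, then $\Sigma$ holds in $H(\QQ)$ by Theorem \ref{interp}, contrary to rigidity. This proves the first congruence.

For the second, apply the same argument to $A^{\op}$ and the homomorphism $a\mapsto\phi(a^t)$, which give the same ring $(M,+)$. The $\FF$-ring $A^{\op}$ satisfies the identities of $\Sigma$ with all arrows reversed. These do not all hold in $H(\QQ)$, because $\Sigma$ fails in $H(\QQ)^{\op}$.
\end{proof}

\subsection{Proof of Theorem \ref{main}(I)}\label{proofI}

Let $A=\cP^\Sigma$ and $M=A_{1,1}$. Put $\sigma^i=\phi_i(\sigma)$ and $\delta^i=\phi_i(\delta)$, and let $+_i$ be the resulting addition on $M$. The two additions have the same $-1$, since $-1\in\mu$.

The map $\varepsilon:(M,+_0)\to\Lambda$ is a surjective ring homomorphism. By Lemma \ref{scalars}(i), pull-back therefore identifies $\Spec\Lambda$ with $Z$. This space has dimension one, since $\Lambda$ is finite over $\ZZ$ and maps onto $\cO$. The two projections of a point of $Z$ have the same residue characteristic.

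Call $\gP\in\Spec A$ \emph{exceptional} if, for $i=0$ or for $i=1$, every prime $\gp\subseteq\gP$ of the ring $(M,+_i)$ has finite index. A finite domain is a field. So an exceptional $\gP$ is both minimal and maximal among the primes of $(M,+_i)$, and hence among those of $A$. Part (I) now follows from two claims.

\begin{claim}
A point $\gP$ that is not exceptional lies in $Z$.
\end{claim}

\begin{proof}
Write $\equiv_i$ for congruence modulo $\gP$ in $(M,+_i)$. For each $i$ the congruences of Proposition \ref{linear} hold modulo some prime contained in $\gP$, and hence modulo $\gP$. Given scalars $s,t$, put $w=\sigma^1\circ(s\oplus t)\circ\delta^0$. The first congruence for $i=0$ and the second for $i=1$ give
\[
w\equiv_0 s+_0t,\qquad w\equiv_1 s+_1t .
\]
Taking $t=-t'$, we see that $s\equiv_0t'$ and $s\equiv_1t'$ are both equivalent to $w\in\gP$. So the two congruence relations coincide. The displayed formulas then show that the two additions agree on the common quotient $\bar M$.

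For an arrow $a$ let $m(a)$ be its matrix of coefficients, reduced to $\bar M$. This map respects $\oplus$ and the arrows of $\FF$. Let $A''$ consist of the arrows $a$ with
\[
m(a\circ d)=m(a)\,m(d)\quad\text{for every column }d .
\]
Taking $d=a'\circ j_x$ gives $m(a\circ a')=m(a)m(a')$ for $a\in A''$ and any $a'$. Thus $A''$ is closed under composition. It is closed under $\oplus$, because for $a\in A_{Y,X}$ and $y\in Y$ we have
\[
j_y^t\circ(a\oplus a')\circ d=j_y^t\circ a\circ(\mathrm{pr}_X\circ d),
\]
and similarly for the outputs of $a'$. It contains $\FF$ and all columns, in particular the scalars and $\delta^0,\delta^1$. By the second congruence of Proposition \ref{linear} it contains $\sigma^0,\sigma^1$. Hence $A''=A$, and $m:A\to\FF(\bar M)$ is a homomorphism.

The composites $m\phi_i$ come from two ring homomorphisms $\cO\to\bar M$ that agree on $\mu$. So $m$ factors through $\varepsilon$, and $\gP\in Z$.
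\end{proof}

\begin{claim}
The two projections of an exceptional point $\gP$ have the same residue characteristic.
\end{claim}

\begin{proof}
Say $\gP$ is exceptional for $i=0$. The localization $N=(M\smallsetminus\gP)^{-1}M$ is a local ring for both additions, and its maximal ideal $\gm$ is in both cases the set of non-units. Let $p_i$ be the characteristic of $(N,+_i)/\gm$. We must show $p_0=p_1$.

The field $k=(N,+_0)/\gm$ is finite, and $\gm$ is the only prime of $(N,+_0)$. So $\gm$ consists of nilpotents. Whenever $p_i>0$, the subgroup $1+_i\gm$ of $N^*$ is a $p_i$-primary torsion group. Indeed, for $x\in\gm$ the ideal $\mathfrak a=(p_i,x)$ of $(N,+_i)$ is nilpotent, and $(1+_ix)^{p_i^n}\in1+_i\mathfrak a^{n+1}$.

As $p_0>0$ and $k$ is finite, $N^*$ is torsion. So $(N,+_1)$ cannot contain $\QQ$, and $p_1>0$. If $p_1\ne p_0$, then $1+_1\gm$ injects into $k^*$. Hence $\gm$ is finite, and so is $N$. But then $|N|>1$ is a power of both $p_0$ and $p_1$, which is impossible.
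\end{proof}

\begin{example}
Points outside $Z$ do occur. For $b\in A_{1,2}$ and $d\in A_{2,1}$ write $B(s,t)=b\circ(s\oplus t)\circ d$. Let $\Sigma$ consist of commutativity and the identity
\[
B\bigl(B(0,x),B(x^5,0)\bigr)=B\bigl(B(0,x^5),B(x,0)\bigr),\qquad x\in A_{1,1}.
\]
This holds in every $\FF(R)$ and in $H(\ZZ/5)$. It fails in $H(\QQ)$ and in its opposite: take $x=2$ and a homogeneous $B$ with $B(1,0)=B(0,1)=1$ and $B(2,32)\ne B(32,2)$. So $\Sigma$ is rigid. For $K=\QQ$, the additions $x+y$ and $(x^3+y^3)^3$ on $\ZZ/5$ give a homomorphism $\cP^\Sigma\to H(\ZZ/5)$. It sends $\phi_1(2)+_0\phi_0(-2)\in\gd$ to $1$. The pull-back of the prime $\{0\}$ is therefore off the diagonal.
\end{example}

\section{The double ring $\cB$}

\subsection{Construction}

\begin{definition}
A \emph{double ring} is a commutative monoid with zero, together with two additions $+_0,+_1$, each of which makes it a ring. A \emph{prime} of a double ring is a subset that is a prime ideal for both additions.
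\end{definition}

Fix a non-zero $c\in\cO$ such that $R=\cO[1/c]$ is a principal ideal domain. We build a double ring from two copies of $R$. The idea is to use the prime elements for one addition as indeterminates for the other, and to repeat.

Let $R_{-1}$ and $R_0$ be copies of $R$, and identify their unit groups. Let $Q_0\subseteq\cO$ be a set of representatives for the prime elements of $R_0$ up to units. Suppose that $R_n$ and $Q_n\subseteq R_n$ have been constructed, and that each non-zero element of $R_n$ is uniquely a finite product
\begin{equation}\label{factor}
a\prod_{q\in Q_n}q^{e_q},\qquad
a\in R^*\ \text{ if }n=0,\qquad a\in R_{n-1}\smallsetminus\{0\}\ \text{ if }n\ge1 .
\end{equation}
Define
\[
R_{n+1}=R_{n-1}[Q_n],
\]
the polynomial ring with the elements of $Q_n$ as indeterminates. It is factorial, with unit group $R^*$. Reading \eqref{factor} as a monomial embeds the multiplicative monoid $R_n$ in $R_{n+1}$. For $n\ge1$ the image is the set of all monomials, with arbitrary coefficient, and the embedding extends the ring inclusion $R_{n-1}\subseteq R_{n+1}$. For every $n\ge 0$, a divisor in $R_{n+1}$ of a non-zero element of $R_n$ lies in $R_n$. Let $Q_{n+1}$ represent the prime elements of $R_{n+1}$ that are not in $R_n$. Then \eqref{factor} holds for $n+1$.

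For $q\in Q_n$ the polynomials $q+1$ and $q+2$ are, up to units, elements of $Q_{n+1}$. In particular all the sets $Q_n$ are infinite.

Put $\cB=\bigcup_{n\ge0}R_n$. The rings of even index give it an addition $+_0$, and those of odd index an addition $+_1$:
\begin{equation}\label{poly}
(\cB,+_0)=R_0[Q_1,Q_3,Q_5,\dots],\qquad (\cB,+_1)=R_{-1}[Q_0,Q_2,Q_4,\dots].
\end{equation}
Let $\psi_0:R=R_0\to\cB$ and $\psi_1:R=R_{-1}\to\cB$ be the inclusions. They agree on $R^*$, and their images generate $\cB$ as a double ring.

\begin{proposition}\label{universal}
Let $C$ be a double ring, and let $\chi_i:R\to(C,+_i)$, $i=0,1$, be ring homomorphisms that agree on $R^*$. There is a unique homomorphism of double rings $\chi:\cB\to C$ with $\chi\psi_i=\chi_i$.
\end{proposition}

\begin{proof}
Only existence needs proof. Define ring homomorphisms $h_n:R_n\to(C,+_{n\bmod2})$ as follows: $h_{-1}=\chi_1$, $h_0=\chi_0$, and $h_{n+1}$ extends $h_{n-1}$ by $q\mapsto h_n(q)$ for $q\in Q_n$. By \eqref{factor} and induction, $h_{n+1}$ restricts to $h_n$ on $R_n$ for $n\ge0$. The case $n=0$ is the agreement on $R^*$. Let $\chi$ be the union of the $h_n$.
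\end{proof}

\subsection{The primes of $\cB$}

Let $S$ be the set of primes of $\cB$. For $n\ge1$ let $S_n$ be the set of primes $\gp$ of $R_n$ such that $\gp\cap R_k$ is an ideal of $R_k$ for $0\le k\le n$. These sets carry the Zariski topology. A subset of $\cB$ belongs to $S$ exactly when its intersection with each $R_n$ belongs to $S_n$. Thus $S=\varprojlim S_n$.

\begin{proposition}\label{extend}
For $\gp\in S_n$ there is a smallest $\gamma(\gp)\in S$ containing $\gp$. It satisfies $\gamma(\gp)\cap R_n=\gp$. A polynomial in $R_{n+1}=R_{n-1}[Q_n]$ lies in $\gamma(\gp)$ exactly when all its terms lie in $\gp$. The map $\gamma:S_n\to S$ is continuous and preserves inclusions.
\end{proposition}

\begin{proof}
Let $\gp'\subseteq R_{n+1}$ be the set of polynomials whose terms lie in $\gp$. A term \eqref{factor} lies in $\gp$ exactly when its coefficient or one of its variables does. So $\gp'$ is the kernel of
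\[
R_{n-1}[Q_n]\longrightarrow\bigl(R_{n-1}/(\gp\cap R_{n-1})\bigr)[Q_n\smallsetminus\gp].
\]
It is therefore prime. It meets $R_n$ in $\gp$, so $\gp'\in S_{n+1}$. Every ideal of $R_{n+1}$ containing $\gp$ contains $\gp'$. The map $\gp\mapsto\gp'$ is continuous, because $f\notin\gp'$ means that some term of $f$ is not in $\gp$. Put $\gamma(\gp)=\gp\cup\gp'\cup\gp''\cup\cdots$.
\end{proof}

\begin{proposition}\label{cube}
Let $v,w\in\Spec R$, and let $q_k$, $k\in\NN$, be the elements of $Q_0\smallsetminus v$. There is a continuous map $\alpha:\Ainf\to S$ such that
\[
\psi_0^{-1}\alpha(I)=v,\qquad \psi_1^{-1}\alpha(I)=w,\qquad
\psi_0(q_k)+_11\in\alpha(I)\iff k\in I .
\]
\end{proposition}

\begin{proof}
Let $\gq_I$ be the ideal of $R_1=R_{-1}[Q_0]$ generated by $w\subseteq R_{-1}$, by the variable in $Q_0\cap v$ if there is one, and by the polynomials $q_k+1$ with $k\in I$. The quotient is a polynomial ring over $R/w$ in the $q_k$ with $k\notin I$. So $\gq_I$ is prime, it meets $R_{-1}$ in $w$, and it contains $q_k+1$ only for $k\in I$. A monomial with unit coefficient lies in $\gq_I$ exactly when it involves a variable from $v$. Hence $\gq_I\cap R_0=v$, and $\gq_I\in S_1$.

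Whether a given polynomial lies in $\gq_I$ depends monotonically on $I$, and only on the finitely many $k$ for which $q_k$ occurs in it. So $I\mapsto\gq_I$ is continuous. Put $\alpha(I)=\gamma(\gq_I)$.
\end{proof}

Regard $R$ as a double ring with two equal additions. By Proposition \ref{universal} there is a homomorphism $\theta:\cB\to R$ with $\theta\psi_i=\mathrm{id}$. Let $\gk=\theta^{-1}(0)\in S$.

\begin{proposition}\label{diag}
The primes $\gk_n=\gamma(\gk\cap R_n)$, $n\ge1$, increase strictly, and their union is $\gk$.
\end{proposition}

\begin{proof}
Only strictness needs proof. For $x\in Q_{n-1}$, the elements $x+1$ and $x+2$ of $R_n$ are not both in $\gk$. So some $q\in Q_n$ has $\theta(q)\ne0$. The polynomial $q-\theta(q)\in R_{n+1}$ lies in $\gk$, hence in $\gk_{n+1}$. It does not lie in $\gk_n$, because its term $q$ is not in $\gk$.
\end{proof}

\begin{proposition}\label{height}
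The space $S$ contains $\{0\}$, and the ideals $b\cB$ for $b$ a prime element, which have height one. Every other point of $S$ has infinite height.
\end{proposition}

\begin{proof}
Both rings \eqref{poly} are factorial, and they have the same prime elements. This gives the first assertion. Any other $\gp\in S$ contains two non-associate prime elements $a,b$, say in $R_{n-1}$ with $n\ge1$.

Choose distinct $x_0,x_1,\ldots\in Q_n$. The polynomials $ax_k+b\in R_{n+1}$ lie in $\gp$. They are pairwise non-associate primes and are not monomials, so they are unit multiples of distinct elements $e_k\in Q_{n+1}$. In $R_{n+2}=R_n[Q_{n+1}]$ consider the primes
\[
\gq_l=(e_1-e_0,\dots,e_l-e_0)\subseteq\gp .
\]
They contain no non-zero monomial, so $\gq_l\cap R_{n+1}=\{0\}$ and $\gq_l\in S_{n+2}$. The primes $\gamma(\gq_l)$ form a strictly increasing chain inside $\gp$.
\end{proof}

\section{Flexible laws}

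\subsection{Proof of Theorem \ref{main}(II)}\label{proofII}

Fix $v,w\in\Spec\cO$. We can choose $c\notin v\cup w$ such that $R=\cO[1/c]$ is principal. Indeed, represent each ideal class by an integral ideal contained in neither $v$ nor $w$, and take $c$ in the product of these ideals and outside $v\cup w$. Let $\cB$ be built from this $R$.

Extend $\psi_i$ to matrices, $\psi_i:\FF(R)\to\FF(\cB,+_i)\subseteq H(\cB)$, and let $\cH$ be the sub-$\FF$-ring generated by the two images. The additions that \S\ref{addition} defines on its scalars are $+_0$ and $+_1$. So $\cH_{1,1}=\cB$.

\begin{lemma}\label{model}
Every $\gp\in S$ is a prime of $\cH$. The map $\theta$ extends to a homomorphism $\cH\to\FF(R)$ that is left inverse to $\psi_0$ and $\psi_1$.
\end{lemma}

\begin{proof}
Consider the maps $f\in H(\cB)_{Y,X}$ such that $f(\gp^X)\subseteq\gp^Y$ for all $\gp\in S$, and $\theta\circ f=\bar f\circ\theta$ for some $R$-linear $\bar f:R^X\to R^Y$. They form a sub-$\FF$-ring containing the images of $\psi_0$ and $\psi_1$, and hence containing $\cH$. The required homomorphism is $f\mapsto\bar f$. For a row $b$ and a column $d$ of $\cH$, and $s_j\in\gp$, we have
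\[
b\circ(\oplus s_j)\circ d=b\bigl((s_jd_j)_j\bigr)\in\gp .\qedhere
\]
\end{proof}

Let $\Sigma$ be flexible. By Theorem \ref{interp} it holds in $\cH$ or in $\cH^{\op}$. In the first case the $\psi_i$ induce a homomorphism $\cP^\Sigma\to\cH$. In the second, the maps $a\mapsto\psi_i(a^t)$ induce $\cP^\Sigma\to\cH^{\op}$. Opposite $\FF$-rings have the same scalars, additions and primes. So in both cases we get a homomorphism of double rings and a continuous map
\[
\rho:\cP^\Sigma_{1,1}\longrightarrow\cB,\qquad \rho^*:S\longrightarrow\Spec\cP^\Sigma,
\]
with $\rho\phi_i=\psi_i$ on $\cO$.

\begin{proof}[Proof of (a)]
Apply Proposition \ref{cube} to $vR$ and $wR$. Then $\rho^*\alpha$ maps $\Ainf$ continuously into $\pi^{-1}(v,w)$. Put
\begin{equation}\label{fk}
f_k=\phi_0(q_k)+_11\in\cP^\Sigma_{1,1}.
\end{equation}
The map $\gP\mapsto\{k\mid f_k\in\gP\}$ is continuous, and it is left inverse to $\rho^*\alpha$.
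\end{proof}

\begin{proof}[Proof of (b)]
The elements $c^{-n}\rho(a)$ form a sub-double-ring of $\cB$ containing both copies of $R$. So every element of $\cB$ is a unit multiple of a value of $\rho$, and $\rho^*$ is injective. By Lemma \ref{model} and the universal property of the push-out, $\theta\rho$ is the codiagonal on scalars. Hence $\rho^*\gk=\gd$. By Proposition \ref{diag}, the primes $\rho^*\gk_n$ increase strictly and have union $\gd$. All but finitely many of them contain $E$.
\end{proof}

This completes the proof of Theorem \ref{main}. We record the consequence for the $\FF$-ring of \cite[Theorem 2.9.1]{H15}.

\begin{corollary}
Let $\cL=\FF(\NN)\otimes_\FF\FF(\NN)$, and let $\Sigma$ be flexible. For all $v,w\in\Spec\ZZ$, the fibre of $\Spec\cL^\Sigma$ over $(v\cap\NN,\,w\cap\NN)$ has $\Ainf$ as a retract. In particular the commutative quotient of $\cL$ has infinite Krull dimension.
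\end{corollary}

\begin{proof}
Take $K=\QQ$, $c=1$, and $Q_0$ the positive primes. The scalars \eqref{fk} lift along $\cL^\Sigma\to\cP^\Sigma$, so the proof of (a) applies.
\end{proof}

\subsection{The right commutative plane}

Let $K=\QQ$ and $R=\ZZ$, so that $R^*=\mu=\{\pm1\}$.

\begin{theorem}\label{half}
For every flexible law $\Sigma$, the double ring $\cB$ is a retract of $\cP^\Sigma_{1,1}$, and $S$ is a closed retract of $\Spec\cP^\Sigma$. If $\Sigma$ also contains right commutativity, or left commutativity, then
\[
\cP^\Sigma_{1,1}\cong\cB,\qquad \Spec\cP^\Sigma\cong S .
\]
In that case the plane is irreducible, and each of its points has height $0$, $1$ or $\infty$.
\end{theorem}

\begin{proof}
Proposition \ref{universal} gives $\iota:\cB\to\cP^\Sigma_{1,1}$, and uniqueness gives $\rho\iota=\mathrm{id}$. By Lemma \ref{scalars}(i), pull-back along $\iota$ maps $\Spec\cP^\Sigma$ to $S$, and it is left inverse to $\rho^*$. A prime $\gP$ containing $\rho^{-1}(0)$ equals $\rho^*(\iota^{-1}\gP)$, since it is an ideal for $+_0$. So the image of $\rho^*$ is the closed set defined by $\rho^{-1}(0)$.

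Suppose that $\Sigma$ contains right commutativity; the other case follows by passing to opposites. Apply \eqref{interchange} to $\delta^0$ and a column $d\in\cP^\Sigma_{2,1}$, and project to the two diagonal positions of $[2]\times[2]$. This gives
\begin{equation}\label{EH}
d=(d_1\oplus d_2)\circ\delta^0 .
\end{equation}
In particular $\delta^1=\delta^0$, as in the proof of \cite[Theorem 2.9.1(1)]{H15}.

Consider the arrows that carry the columns $[x]$ with entries in $\iota(\cB)$ to columns of the same kind. As in Lemma \ref{scalars}(ii), they form a sub-$\FF$-ring. It contains $\iota(\cB)$ and $\delta^0=\delta^1$. It contains $\sigma^0$ and $\sigma^1$, because $\sigma^i\circ[s,t]=s+_it$. So it is all of $\cP^\Sigma$, and every scalar $a=a\circ[1]$ lies in $\iota(\cB)$. Hence $\rho$ is an isomorphism and $\rho^*$ is a homeomorphism. The last assertion is Proposition \ref{height}.
\end{proof}

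\subsection{Involutions and generalized rings}

Let $K$ again be any number field, with the trivial involution. Let $\cP^t$ be the push-out $\FF(\cO)\otimes_{\FF\{\mu\}}\FF(\cO)$ in the category of commutative $\FF$-rings with involution. Let $\cP^g=\cG(\cO)\otimes_{\FF\{\mu\}}\cG(\cO)$ be the push-out of commutative generalized rings. We use two facts from \cite{H15}.

First, the rows of a $\times$-commutative $\FF$-ring $A$ with involution form a commutative generalized ring $\cG(A)$ \cite[\S8.3]{H15}. Its multiplication is $a\circ(\oplus a_z)$ and its contraction is $a\circ(\oplus a_z)^t$. Moreover $\cG(\FF(\cO))=\cG(\cO)$, and by \cite[Definition 9.5.1]{H15} the ideals of $\cG(A)$ are those of $A$.

Second, in both languages geometry is done on the \emph{symmetric spectrum}, whose basic open sets are defined by the scalars with $f=f^t$. A prime $\gP$ gives a point $\gP^{\sym}$ of it, namely the ideal generated by the symmetric elements of $\gP$. The map $\gP\mapsto\gP^{\sym}$ is continuous \cite[\S4.2 and \S10.3]{H15}. Clearly $\gP$ and $\gP^{\sym}$ contain the same symmetric scalars.

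\begin{theorem}
Statements (a) and (b) of Theorem \ref{main}(II) hold for the symmetric spectra of $\cP^t$ and $\cP^g$, with $\gd^{\sym}$ in place of $\gd$. In particular the compactified arithmetical plane of \cite[\S13.5]{H15}, which contains the symmetric spectrum of $\cP^g$ as an open subset, is infinite-dimensional.
\end{theorem}

\begin{proof}
Keep $v,w,R,\cB,\cH$ as in \S\ref{proofII}. Give $\cD=\cH\times\cH^{\op}$ the exchange involution $(a,a')^t=(a',a)$. Commutativity and $\times$-commutativity are unchanged by reversing arrows, so $\cD$ has both properties by Proposition \ref{Hcomm}. The maps
\[
\FF(\cO)\longrightarrow\cD,\qquad a\longmapsto\bigl(\psi_i(a),\psi_i(a^t)\bigr),\qquad i=0,1,
\]
respect the involutions and agree on $\FF\{\mu\}$. They induce homomorphisms $\cP^t\to\cD$ and $\cP^g\to\cG(\cD)$. Write $\tilde\rho$ for either one. For $\gp\in S$ the set $\gp\times\cB$ is a prime of $\cD$, so we obtain a continuous, inclusion-preserving map
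\[
\kappa:\gp\longmapsto\bigl(\tilde\rho^{-1}(\gp\times\cB)\bigr)^{\sym}.
\]
The scalars in $\phi_i(\cO)$ are symmetric, so the projections of $\kappa(\gp)$ are $\cO\cap\psi_i^{-1}\gp$.

Let $a$ be a scalar formed from the two copies of $\cO$ by products and the operations $+_i$. In $\cP^g$, the sum $s+_it$ means the row $\sigma^i$ multiplied by $(s,t)$ and then contracted with $\sigma^i$. We have $\tilde\rho(a)=(b,b)$, where $b\in\cB$ is given by the same formula. The scalar $aa^t$ is symmetric and maps to $(b^2,b^2)$. Therefore
\[
aa^t\in\kappa(\gp)\iff b\in\gp .
\]
Every element of $\cB$ is a unit multiple of such a $b$, so $\kappa$ is injective.

Statement (a) now follows as before, using $\kappa\alpha$ and the scalars $f_kf_k^t$. By Lemma \ref{model}, $\kappa(\gk)=\gd^{\sym}$. This ideal is the union of the strictly increasing chain $\kappa(\gk_n)$, since each of its symmetric generators lies in some member of the chain. This gives (b).
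\end{proof}

\begin{remark}\label{open}
Our laws do not mention the involution. The models $\cD$ are not self-adjoint, and we do not determine the dimension of the plane after imposing $a^t=a$ on scalars. That is the setting in which \cite{H09} conjectures Frobenius divisors.

Nor do we decide whether the compactified plane has a point over $(\eta,p)$, with $\eta$ the real prime and $p$ finite. Homogeneous maps cannot provide one. Suppose that a central, right commutative $\FF$-ring receives both $\FF(\ZZ)$ and the $\FF$-ring of rational matrices of $\ell_2$-operator norm at most one. For the row $b=(\frac35,\frac45)$ from the latter, \eqref{EH} gives
\[
1=b\circ b^t=b\circ(\tfrac35\oplus\tfrac45)\circ\delta .
\]
So no prime contains both $\frac35$ and $\frac45$, and none lies over $\eta$.
\end{remark}

\appendix
\section{Proof of the interpolation theorem}\label{app}

We prove Theorem \ref{interp}. Consider an identity, and name the coordinate functions of its variables $f_1,\dots,f_r$. In any $H(N)$, each output coordinate of either side is given by an \emph{expression}, built from the input coordinates $x_1,\dots,x_m$ and from $0$ by applying the symbols $f_k$. These expressions do not depend on $N$.

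Since $\cC$ contains the diagonal maps, any choice of rows of $\cC$ for the $f_k$ assembles to arrows of $\cC$. For the same reason, and because $\FF(M)\subseteq\cC$, the rows of $\cC$ are closed under substitution and linear combinations. It therefore suffices to prove the following. \emph{If two expressions $F,F'$ agree for all inputs in $M$ and all rows $f_k$ of $\cC$, then they agree for all inputs in any $N$ and all homogeneous $f_k$.}

\medskip\noindent
\textbf{Step 1: generic values.}
Let $\Theta$ consist of $0$ and the monomials in variables $T_1,T_2,\dots$. Call a vector over $\Theta$ \emph{primitive} if it is non-zero and its non-zero entries have greatest common divisor $1$. Every non-zero vector is uniquely $s\cdot u$ with $s$ a monomial and $u$ primitive.

Assign an element of $\Theta$ to each subexpression of $F$ and $F'$, working from the inside out. Assign $T_i$ to $x_i$, and $0$ to $0$. Suppose that the arguments of an occurrence of $f_k$ have received the vector $w$. If $w=0$, assign $0$. Otherwise write $w=s\cdot u$ with $u$ primitive. If the pair $(k,u)$ is new, attach to it the next unused variable $T_j$, $j>m$, and put $(k_j,u^j)=(k,u)$. Then assign $sT_j$, where $T_j$ is the variable attached to $(k,u)$.

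Let $T_1,\dots,T_L$ be the variables used, including $T_1,\dots,T_m$. The vector $u^j$ involves only $T_1,\dots,T_{j-1}$. Suppose that $\tau_1,\dots,\tau_L\in N$ and homogeneous maps $f_k$ satisfy
\begin{equation}\label{generic}
\tau_j=f_{k_j}\bigl(u^j(\tau)\bigr),\qquad m<j\le L .
\end{equation}
By homogeneity and induction, the value of each subexpression at the input $(\tau_1,\dots,\tau_m)$ is then its assigned element of $\Theta$, evaluated at $\tau$. For given inputs and given $f_k$, the equations \eqref{generic} define $\tau$ recursively. So if $F$ and $F'$ receive the same element of $\Theta$, they agree in every $H(N)$.

\medskip\noindent
\textbf{Step 2: generic points.}
Suppose that $F$ and $F'$ receive different elements. We must separate them in $\cC$. Let $D\ge1$ bound the degrees of all assigned monomials. Call $\tau_1,\dots,\tau_j\in M$ \emph{generic} if their monomials of degree at most $2D$ are non-zero and pairwise distinct in the domain $M/\gp$. If $\tau_1,\dots,\tau_{j-1}$ are generic, then so are $\tau_1,\dots,\tau_j$, unless the residue of $\tau_j$ is a root of one of finitely many non-zero polynomials. Only finitely many residues are excluded.

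It suffices to find generic $\tau_1,\dots,\tau_L$ and rows $f_k$ of $\cC$ satisfying \eqref{generic}, for then $F$ and $F'$ take different values modulo $\gp$. As $M/\gp$ is infinite, we can start with generic $\tau_1,\dots,\tau_m$ and with all $f_k=0$.

\medskip\noindent
\textbf{Step 3: Newton interpolation.}
Let $m<j\le L$. Suppose that $\tau_1,\dots,\tau_{j-1}$ are generic and that \eqref{generic} holds for the indices below $j$. Put $k=k_j$, $u=u^j$ and $z=u(\tau)$. Let $z^1,\dots,z^e$ be the points $u^i(\tau)$ with $m<i<j$ and $k_i=k$. We construct a row $h$ of $\cC$ with
\begin{equation}\label{bump}
h(z^1)=\dots=h(z^e)=0,\qquad h(z)\notin\gp .
\end{equation}

Fix $l$, and write $z^l=u'(\tau)$, where $u'\ne u$ is primitive. There are indices $\beta,\beta'$ with $u'_\beta u_{\beta'}\ne u'_{\beta'}u_\beta$ in $\Theta$. Otherwise, choosing $\beta$ with $u_\beta\ne0$, we would have $u_\beta\cdot u'=u'_\beta\cdot u$, and hence $u=u'$. The linear form
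\[
\lambda_l(y)=z^l_\beta\,y_{\beta'}-z^l_{\beta'}\,y_\beta
\]
vanishes at $z^l$. By genericity, $\lambda_l(z)\notin\gp$.

Let $h_0$ be a coordinate function with $h_0(z)\notin\gp$, and define
\[
h_l(y)=g\bigl(\lambda_l(z)\,h_{l-1}(y),\ h_{l-1}(z)\,\lambda_l(y)\bigr),\qquad 1\le l\le e .
\]
This is a row of $\cC$. It vanishes wherever $h_{l-1}$ or $\lambda_l$ does. By homogeneity,
\[
h_l(z)=\lambda_l(z)\,h_{l-1}(z)\,g(1,1)\notin\gp .
\]
So $h=h_e$ satisfies \eqref{bump}.

Replace $f_k$ by $f_k+th$ with $t\in M$. This leaves the earlier equations \eqref{generic} intact. The $j$-th equation now defines $\tau_j$, and as $t$ varies, $\tau_j$ takes infinitely many values modulo $\gp$. Choose $t$ so that $\tau_1,\dots,\tau_j$ are generic. This completes the induction, and the proof. \qed

\medskip
The proof also gives a finite test: an identity holds in $H(\QQ)$ exactly when Step 1 assigns the same elements of $\Theta$ to the coordinates of its two sides.

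\end{document}
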